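# Word maps have rational singularities after linearly many convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a non-trivial word of length $\ell$. We prove that on every connected semisimple group in characteristic zero, the convolution of $4\ell+1$ copies of the word map is flat, with reduced fibres having rational singularities. This answers a question of Glazer and Hendel. The bound is optimal up to a factor of 4. We also obtain a rank-independent bound for the $L^\infty$-mixing time of word measures on compact $p$-adic groups. The main step is a Gröbner degeneration of the Weyl discriminant of $w$.

## 1. Introduction

A word $w$ in the free group on $x_1,\dots,x_k$ defines a map $w_G:G^k\to G$ on any group $G$. The *convolution* $w_1*\dots*w_t$ is the product of the words written in disjoint sets of letters. Let $\ell(w)$ be the length of the reduced word $w$. Let $d(w)\le \ell(w)$ be the maximum over $i$ of the number of occurrences of $x_i^{\pm1}$ in $w$.

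A morphism of smooth varieties in characteristic zero is **(FRS)** if it is flat and its geometric fibres are reduced with rational singularities. Aizenbud and Avni [AA] showed that this property governs the distribution of the values of the morphism on $p$-adic points.

**Question** (Glazer–Hendel [GH2, Question 1.15(1),(2)]). Are there $\alpha,C>0$ such that $w_G^{*C\ell(w)^\alpha}$ is (FRS) for every non-trivial $w$ and every simple algebraic group $G$? If so, what is the optimal $\alpha$? What is the optimal $\alpha$ for flatness?

### Previous results

- For fixed $G$, some convolution power of $w_G$ is (FRS), with an exponent depending on $G$ [GH1].
- Uniformly in $G$, $O(\ell^4)$ convolutions give flatness (Larsen–Shalev–Tiep [LST, Theorem 5]).
- Uniformly in $G$, $O(\ell^4)$ convolutions give (FRS) at the single point $(1,\dots,1)$ [GH2, Theorem C].
- For $G=\mathrm{SL}_n$, the fibres of $w_G$ have log canonical threshold at least $\dim G/(10^{17}\ell^9)$ [GH2, Theorem E].
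- For the commutator, 21 convolutions give (FRS) [AA]. This was improved to 4 in [GH2] and to 2 for $\mathrm{SL}_n$ in [Bu].
- On $\mathrm{SU}_n$, Avni, Glazer and Larsen [AGL] obtained bounded density after $O(\ell^3)$ convolutions, and after $O(\ell)$ when $n>8\ell$. The recent preprint [CE], of which I have seen only excerpts, also concerns compact Lie groups.

To my knowledge, no bound independent of $G$ was known for the (FRS) property of a general word, even for the groups $\mathrm{SL}_n$.

### New results

**Theorem A.** *Let $G$ be a connected semisimple group over a field of characteristic zero. Let $w_1,\dots,w_t$ be non-trivial words with*
$$\sum_{j=1}^t \frac1{d(w_j)}>4 .$$
*Then $(w_1*\dots*w_t)_G$ is (FRS). If $G$ is simply connected, its fibres are also geometrically irreducible. In particular, $w_G^{*t}$ is (FRS) for all $t\ge4\ell(w)+1$.*

The familiar example of the power word (see [BG, §2]) gives a matching lower bound. Let $\ell\ge2$ and $G=\mathrm{SL}_{2\ell}$. Let $\mathcal C$ be the class of a diagonal matrix having each $\ell$-th root of unity twice as an eigenvalue. It has codimension $4\ell-1$. The fibre of $(x^\ell)^{*t}$ over $1$ contains $\mathcal C^t$, so flatness forces $t(4\ell-1)\ge4\ell^2-1$, that is, $t\ge\ell+1$.

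Thus the number of convolutions needed for all words of length $\ell\ge2$ and all $G$ lies between $\ell+1$ and $4\ell+1$. **The answer to the question is yes, and the optimal exponent is $\alpha=1$, both for (FRS) and for flatness.**

**Theorem B.** *Let $G$ be a simply connected almost simple Chevalley group of rank $r$. Let $w_1,\dots,w_t$ be non-trivial words, and let $4<\sigma<\sum_j1/d(w_j)$. Let $F/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$ and residue field $\mathbb F_q$. Then the push-forward of Haar measure under $w_1*\dots*w_t$ has a continuous density $\varphi_F$ on $G(\mathcal O)$. There are $C$ and $p_0$, independent of $F$, such that for $p\ge p_0$,*
$$\sup|\varphi_F-1|\le C\,q^{-r(\sigma/2-2)} .$$

So for $p$ large in terms of $G$ and $w$, the $L^\infty$-mixing time of $w$ on $G(\mathbb Z/p^m)$ is at most $4d(w)+1$ for every $m$. This solves the $p$-adic probabilistic Waring problem in the form given in [GH2, Question 1.3 and Definition 1.13].

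Both theorems rest on the following estimate. Let $D$ be the Weyl discriminant: the regular class function on $G$ whose restriction to a maximal torus is $\prod_\alpha(1-\alpha)$, the product over all roots.

**Theorem C.** *For every simply connected complex semisimple group $G$ and every non-trivial word $w$, the function $D\circ w_G$ has log canonical threshold at least $1/(2d(w))$ at every point of $G^k$.*

**Corollary D.** *For every connected complex semisimple group $G$, every non-trivial $w$ and every $g\in G$,*
$$\operatorname{lct}\big(G^k,w_G^{-1}(g)\big)\ge \frac{\dim G}{4d(w)+1}.$$

We do not treat Lie algebra words, which form part (3) of the question. We also do not claim that $C$ and $p_0$ are independent of $G$.

### The idea

Conca and Welker [CW, §5] control Lovász–Saks–Schrijver ideals by building a term order from successive weights, so that the generators acquire pairwise coprime squarefree initial monomials. Properties of the monomials then pass to the original ideal. We use the same method for word maps.

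Through each point of $G^k$ we construct an affine slice. On it, a first weight turns $D\circ w_G$ into a product of generalized minors. A second order gives those minors pairwise coprime squarefree initial monomials. The degree of $D$ grows with the rank, but no exponent in the resulting initial monomial exceeds $2d(w)$.

The term order on minors is Knutson's [Kn]. The general position argument is an algebraic form of Tits's ping-pong. Combining a character bound with non-concentration of $w$ is the strategy of [LST] and [AGL].

## 2. Notation and quoted results

In Sections 2–5, $G$ is a simply connected Chevalley group over $\mathbb Z$; see [St]. Let $B=TU$ be a Borel subgroup, $r$ the rank, and $N$ the number of positive roots, so $\dim G=2N+r$. Root subgroups are written $e_\alpha(\cdot)$. Let $2\rho$ be the sum of the positive roots, $w_0$ the longest Weyl group element, and $\operatorname{ht}$ the height function.

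The discriminant $D(g)$ is the sum of the principal $2N\times2N$ minors of $1-\operatorname{Ad}g$. In particular $D\in\mathbb Z[G]$.

For a non-zero regular function $P$ on a smooth complex variety, $\operatorname{lct}_x(P)$ is the supremum of the $s$ for which $|P|^{-2s}$ is integrable near $x$. We use the following known facts.

**(F1) Restriction and semicontinuity** [DK]. If $Y\ni x$ is a smooth locally closed subvariety and $P|_Y\neq0$, then $\operatorname{lct}_x(P)\ge\operatorname{lct}_x(P|_Y)$. If $P_\varepsilon$ is a polynomial family of polynomials with $P_0\ne0$, then $\operatorname{lct}_0(P_\varepsilon)\ge\operatorname{lct}_0(P_0)$ for small $\varepsilon$.

**(F2) $p$-adic integrability** (Igusa, Denef; see [De]). Let $0\neq P\in\mathbb Z[G^k]$, and suppose $0<s<\operatorname{lct}_x(P)$ for all $x\in G(\mathbb C)^k$. Then the Haar average of $|P|^{-s}$ over $G(\mathcal O)^k$ is finite for every $p$-adic field. It is bounded uniformly over all such fields with $p$ large.

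To recall the reason, take a log resolution over $\mathbb Q$. Suppose that $P$ and the Jacobian vanish to orders $\mu_i$ and $\nu_i-1$ along its divisors. Then $\nu_i>s\mu_i$, and finiteness follows by change of variables. For large $p$, Denef's formula gives the average as
$$\frac1{|G(\mathbb F_q)|^k}\sum_I c_I\prod_{i\in I}\frac{q-1}{q^{\nu_i-s\mu_i}-1}.$$
Here $c_I=O(q^{k\dim G-|I|})$ counts the $\mathbb F_q$-points lying on exactly the divisors indexed by $I$. This expression is bounded in $q$.

**(F3) The Aizenbud–Avni criterion** [AA, Theorem 3.4]. Let $\phi:X\to Y$ be a morphism of smooth varieties over a number field $E$, and let $x\in X(E)$. Suppose that for every finite extension $E'/E$ there are a $p$-adic field $F\supset E'$ and a non-negative, locally constant, compactly supported measure on $X(F)$, not vanishing at $x$, whose push-forward has continuous density. Then $\phi$ is (FRS) on a Zariski neighbourhood of $x$.

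## 3. The initial monomial of the discriminant

In this section we work over $\mathbb C$.

**Lemma 1.** *Suppose that a polynomial $P$ has initial monomial $y^a$ for some term order, with all $a_j\le b$, where $b>0$. Then $\operatorname{lct}_x(P)\ge1/b$ at every point $x$.*

*Proof.* A translation does not change the initial monomial, so assume $x=0$. Choose positive integer weights $\omega$ for which $y^a$ is the unique monomial of $P$ of largest weight. Put
$$P_\varepsilon(y)=\varepsilon^{\omega\cdot a}P(\varepsilon^{-\omega_1}y_1,\varepsilon^{-\omega_2}y_2,\dots).$$
This is a polynomial family. Its member $P_0$ is a non-zero multiple of $y^a$, so $\operatorname{lct}_0(P_0)\ge1/b$. For $\varepsilon\ne0$ we have $\operatorname{lct}_0(P_\varepsilon)=\operatorname{lct}_0(P)$. Apply (F1). ∎

### Coordinates and a term order

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ and representatives $\dot s_i\in G$. Put $\dot w_0=\dot s_{i_1}\cdots\dot s_{i_N}$. The roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ enumerate the positive roots, and
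$$u(y)=e_{\alpha_{i_1}}(y_1)\dot s_{i_1}\cdots e_{\alpha_{i_N}}(y_N)\dot s_{i_N}\,\dot w_0^{-1}=\prod_{j=1}^N e_{\beta_j}(\pm y_j)$$
defines an isomorphism $\mathbb A^N\to U$. (We take the standard representatives $\dot s_i\in G(\mathbb Z)$.)

Give $y_j$ the degree $\operatorname{ht}\beta_j$. Order monomials by degree, and break ties lexicographically with $y_N>\dots>y_1$.

Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and $\chi_\lambda$ its character. Choose a highest weight vector $v^+$, and let $v^-=\dot w_0v^+$. Define:

- $|\lambda|=\operatorname{ht}(\lambda-w_0\lambda)=2\operatorname{ht}\lambda$;
- $f_\lambda(u)$, the coefficient of $v^+$ in $uv^-$;
- $E_\lambda$, the operator sending $v^-$ to $v^+$ and killing all other weight spaces.

In a weight basis, an entry of $u(y)^{\pm1}$ from weight $\mu$ to weight $\nu$ is homogeneous of degree $\operatorname{ht}(\nu-\mu)$. This degree equals $|\lambda|$ for $(\mu,\nu)=(w_0\lambda,\lambda)$ and is smaller otherwise. Hence, on $V_\lambda$,
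$$u^{\pm1}=f_\lambda(u^{\pm1})\,E_\lambda+(\text{terms of degree}<|\lambda|).\tag{1}$$

**Lemma 2.** *The initial monomial of $f_\lambda(u(y))$ is $\prod_j y_j^{\langle\lambda,\alpha_{i_j}^\vee\rangle}$. Moreover $f_{2\rho}(u^{-1})=\pm f_{2\rho}(u)$.*

*Proof.* By the representation theory of $\mathrm{SL}_2$, the vector $e_{\alpha_i}(y)\dot s_iv^+$ is a polynomial in $y$ of degree $\langle\lambda,\alpha_i^\vee\rangle$. Its leading coefficient is a non-zero multiple of $v^+$. In
$$u(y)v^-=e_{\alpha_{i_1}}(y_1)\dot s_{i_1}\cdots e_{\alpha_{i_N}}(y_N)\dot s_{i_N}v^+$$
take the leading coefficient in $y_N$, then in $y_{N-1}$, and so on. The lexicographically leading term is the stated monomial times a non-zero multiple of $v^+$. Since $f_\lambda$ is homogeneous, the first assertion follows.

The module $V_{2\rho}$ is self-dual, so it has a non-degenerate invariant form, which is symmetric or alternating. We have $f_{2\rho}(u)=(uv^-,v^-)/(v^+,v^-)$. The second assertion follows from $(u^{-1}v^-,v^-)=(v^-,uv^-)$. ∎

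For the fundamental weights, these initial monomials are squarefree and pairwise coprime. For $\lambda=2\rho$ the initial monomial is $y_1^2\cdots y_N^2$.

### Proof of Theorem C

Passing to a cyclically reduced conjugate of $w$ does not change $D\circ w_G$ and does not increase $d(w)$. So assume that $w$ is cyclically reduced, of length $L\ge1$. Let $d_i$ be the number of occurrences of $x_i^{\pm1}$. Fix a point $(g_1,\dots,g_k)\in G^k$.

*Step 1: the slice.* Let $\Omega=B\dot w_0B\cong U\times\dot w_0T\times U$. It is open, dense and stable under inversion. Choose $a_1,b_1,\dots,a_k,b_k\in G$ such that

- $a_i^{-1}g_ib_i\in\Omega$ for every $i$;
- $h^{-1}h'\in\Omega$ for any two different members $h,h'$ of this list.

These are finitely many non-empty open conditions on $G^{2k}$, so such a choice exists.

Let $n_i\in\dot w_0T$ be such that $a_i^{-1}g_ib_i\in Un_iU$. The substitution
$$x_i=a_i\,u_i\,n_i\,u_i'\,b_i^{-1},\qquad u_i,u_i'\in U,$$
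identifies $U^{2k}$ with a smooth locally closed subvariety $Y\subset G^k$ through the given point.

Write $u_i=u(y_{i1},\dots,y_{iN})$ and $u'_i=u(y'_{i1},\dots,y'_{iN})$. Order the monomials in all these variables by total weighted degree. Break ties by a lexicographic order extending the chosen one on each block.

*Step 2: the word on the slice.* The expression for $x_i$ begins with $a_i$ and ends with $b_i^{-1}$. The expression for $x_i^{-1}$ begins with $b_i$ and ends with $a_i^{-1}$. So two cyclically consecutive letters meet in a constant $h^{-1}h'$, with $h$ and $h'$ from the list. They are the same member only if the two letters are mutually inverse, which does not happen.

Therefore, on $Y$, the word $w$ is conjugate to
$$z_1c_1z_2c_2\cdots z_{2L}c_{2L}.\tag{2}$$
Here each $c_j\in\Omega$ is constant, and each $z_j$ is one of the $u_i^{\pm1}$ or $(u_i')^{\pm1}$. Each of $u_i$ and $u_i'$ occurs exactly $d_i$ times, counting both signs.

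*Step 3: characters.* Let $\gamma_\lambda(c)$ be the coefficient of $v^-$ in $cv^+$. It is non-zero for $c\in\Omega$. We have
$$E_\lambda cE_\lambda=\gamma_\lambda(c)E_\lambda,\qquad \operatorname{tr}(E_\lambda c)=\gamma_\lambda(c).$$
By (1) and (2), the polynomial $\chi_\lambda(w)|_Y$ has degree $2L|\lambda|$, and its part of top degree is
$$\prod_{j=1}^{2L}\gamma_\lambda(c_j)\,f_\lambda(z_j)\neq0.\tag{3}$$

*Step 4: the discriminant.* Expanding $\prod_\alpha(1-\alpha)$ shows that
$$D=(-1)^N\chi_{2\rho}+\sum_{\lambda<2\rho}m_\lambda\chi_\lambda$$
for some integers $m_\lambda$. If $\lambda<2\rho$, then $|\lambda|<|2\rho|$. So the top-degree part of $D(w)|_Y$ is, up to sign, the expression (3) with $\lambda=2\rho$. By Lemma 2, it is a non-zero multiple of
$$\prod_i f_{2\rho}(u_i)^{d_i}f_{2\rho}(u_i')^{d_i},$$
and the initial monomial of $D(w)|_Y$ is
$$\prod_{i=1}^k\prod_{j=1}^N\big(y_{ij}\,y_{ij}'\big)^{2d_i}.$$
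Lemma 1 bounds the threshold on $Y$ from below by $1/(2d(w))$. By (F1), the same bound holds on $G^k$ at the given point. ∎

## 4. Two estimates for compact $p$-adic groups

In this section and the next, $G$ is almost simple. Let $F$ be a $p$-adic field, $\mathfrak p$ the maximal ideal of $\mathcal O$, and $|\cdot|$ the absolute value for which a uniformizer has size $q^{-1}$. Put
$$K=G(\mathcal O),\qquad \Gamma_m=G(\mathcal O/\mathfrak p^m),\qquad K_m=\ker(K\to\Gamma_m).$$
The reduction maps are surjective because $G$ is smooth.

**Lemma 3.** *There is a constant $C_G$, depending only on $G$, such that for all $m\ge1$ and all $g\in K$ with $D(g)\neq0$,*
$$\sum_{\chi\in\operatorname{Irr}\Gamma_m}|\chi(g)|^2\le C_G\,q^{mr}\,|D(g)|^{-1}.$$

*Proof.* The left side is the order of the centralizer of $g$ in $\Gamma_m$.

Fix a closed embedding $G\subset \mathrm{GL}_n$ over $\mathbb Z$. The Weyl group translates of the big cell $U^-TU$ cover the scheme $G$. Since $\mathcal O$ is local, their $\mathcal O$-points cover $K$. It suffices to count within one such chart
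$$z\mapsto h(z),\qquad z\in Z=\mathcal O^{2N}\times(\mathcal O^\times)^r.$$
Elements of $\Gamma_m$ in the chart correspond to residue classes of $z$ modulo $\mathfrak p^m$. Each class has volume $q^{-m(2N+r)}$, where $\mathcal O$ has volume 1.

Put $\Psi(z)=h(z)gh(z)^{-1}$ and $S=\{z\in Z:\Psi(z)\equiv g \bmod \mathfrak p^m\}$. We must show that
$$\operatorname{vol}S\le C\,q^{-2Nm}|D(g)|^{-1},\tag{4}$$
with $C$ depending only on $G$.

Left translation identifies the integral tangent space at $z$ with $\mathfrak g(\mathcal O)$, a direct summand of $\mathrm{Mat}_n(\mathcal O)$. The differential of $\Psi$ is then
$$X\mapsto h\,\big(X-\operatorname{Ad}(g)X\big)\,g\,h^{-1}.$$
So the $2N\times 2N$ minors of the Jacobian matrix of $\Psi$ generate the same ideal of $\mathcal O$ as those of $1-\operatorname{Ad}g$. This ideal contains $D(g)$. Hence at every $z$ some such minor has absolute value at least $|D(g)|$.

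Let $S_{IJ}\subset S$ be the set where this holds for the minor with rows $I$ and columns $J$. Fix the coordinates outside $J$ and consider the map $z_J\mapsto\Psi_I(z)$ on the corresponding slice of $S_{IJ}$. It has three properties:

- Its Jacobian determinant has absolute value at least $|D(g)|$.
- Its image lies in a box of volume $q^{-2Nm}$.
- Its fibres have at most $\delta$ points, with $\delta$ depending only on $G$.

The last property follows from Bézout's theorem, because the fibres consist of isolated solutions of $2N$ Laurent polynomial equations of bounded degree.

Change of variables and Fubini's theorem give $\operatorname{vol}S_{IJ}\le\delta q^{-2Nm}|D(g)|^{-1}$. Summing over $I$ and $J$ proves (4). ∎

Let $\theta$ be the highest root. For a continuous irreducible character $\chi$ of $K$, let $m(\chi)$ be the least $m\ge0$ with $e_\theta(\mathfrak p^m)\subset\ker\chi$. Define $\kappa$ by $2\mathcal O=\mathfrak p^\kappa$. The next lemma uses the method of Landazuri and Seitz [LS]; compare [BKMS]. We include a proof valid for every $p$.

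**Lemma 4.**

(a) *If $m=m(\chi)\ge1$, then $\chi$ factors through $\Gamma_{m+\kappa}$.*

(b) *Only finitely many $\chi$ have $m(\chi)=0$. For odd $p$, only the trivial character does.*

(c) *If $m=m(\chi)\ge1$, then $\chi(1)\ge\frac14|6|^r q^{mr}$.*

*Proof.* Suppose that $M=\ker\chi$ contains $e_\theta(\mathfrak a)$ for an ideal $\mathfrak a$. Conjugating by the Weyl group shows that $M$ contains $e_\alpha(\mathfrak a)$ for all long roots $\alpha$.

If there are two root lengths, take adjacent simple roots $\alpha$ long and $\beta$ short. Let $a\in\mathfrak a$ and $b\in\mathcal O$. The commutator $[e_\alpha(a),e_\beta(b)]$ lies in $M$, and so do all its long root factors in Chevalley's commutator formula. The remaining factors are $e_{\alpha+\beta}(\pm ab)$ and, in type $G_2$, $e_{\alpha+2\beta}(\pm ab^2)$. Comparing $b=1$ with $b=-1$ gives $e_{\alpha+\beta}(2a)\in M$. Therefore $e_\gamma(2\mathfrak a)\subset M$ for every root $\gamma$.

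If $\mathfrak a\subset\mathfrak p$ and $c\in2\mathfrak a$, the $\mathrm{SL}_2$ identity
$$e_{-\gamma}(1)\,e_\gamma(c)\,e_{-\gamma}(-1)=e_{-\gamma}\!\Big(\frac{-c}{1-c}\Big)\,\gamma^\vee(1-c)\,e_\gamma\!\Big(\frac c{1-c}\Big)$$
shows that $\gamma^\vee(1-c)\in M$. Since $G$ is simply connected, the big cell decomposition shows that $K_j$, for $j\ge1$, is generated by the groups $e_\gamma(\mathfrak p^j)$ and $\gamma^\vee(1+\mathfrak p^j)$. This proves (a).

If $m(\chi)=0$, taking $\mathfrak a=\mathfrak p$ shows that $\chi$ factors through $\Gamma_{1+\kappa}$. If also $p$ is odd, taking $\mathfrak a=\mathcal O$ shows that $\chi$ is trivial on all root subgroups. These generate $G(\mathbb F_q)$. This proves (b).

For (c), let $\Sigma$ be the set of roots $\beta$ with $\langle\beta,\theta^\vee\rangle=1$. Its size is as follows.

| $A_r$ | $B_r$ | $C_r$ | $D_r$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
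|---|---|---|---|---|---|---|---|---|
| $2r-2$ | $4r-6$ | $2r-2$ | $4r-8$ | 4 | 14 | 20 | 32 | 56 |

In every case $|\Sigma|\ge2(r-1)$. The involution $\beta\mapsto\theta-\beta$ of $\Sigma$ has no fixed points. Choose $r-1$ of its orbits $\{\beta_i,\theta-\beta_i\}$.

The only root whose pairing with $\theta^\vee$ exceeds 1 is $\theta$. Hence $e_\theta$ commutes with the root subgroups indexed by $\Sigma$, and two of those commute unless their roots sum to $\theta$. Also
$$[e_{\beta_i}(a),e_{\theta-\beta_i}(b)]=e_\theta(c_iab),\qquad c_i\in\{\pm1,\pm2,\pm3\}.$$

Let $V$ afford $\chi$. Some character $\psi$ of $e_\theta(\mathcal O)\cong\mathcal O$ occurring in $V$ is trivial on $\mathfrak p^m$ but not on $\mathfrak p^{m-1}$. In its eigenspace $V_\psi$, choose an eigenvector $v$ of the abelian group $\prod_ie_{\beta_i}(\mathcal O)$, with character $\eta$. For $b\in\mathcal O^{r-1}$, the vector $\prod_ie_{\theta-\beta_i}(b_i)\,v\in V_\psi$ is an eigenvector with character
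$$a\mapsto\eta(a)\,\psi\Big(\sum_i c_ia_ib_i\Big).$$
At least $(|6|q^m)^{r-1}$ distinct characters arise in this way. So $\dim V_\psi\ge(|6|q^m)^{r-1}$.

The elements $\theta^\vee(a)$, for $a\in\mathcal O^\times$, carry $V_\psi$ to the eigenspaces of the characters $x\mapsto\psi(a^{-2}x)$. The number of these characters is the number of squares in $(\mathcal O/\mathfrak p^m)^\times$. Since $[\mathcal O^\times:(\mathcal O^\times)^2]=2/|2|$, this number is at least $|2|q^m/4$. Multiplying the two bounds proves (c). ∎

## 5. Proof of Theorem B

Choose $0<s_j<1/d(w_j)$ with $\sum_js_j=\sigma$. Let $g_1,\dots,g_t\in K$ be the values of $w_1,\dots,w_t$ at independent Haar-random tuples. By Theorem C and (F2), the expectations
$$M_j=\mathbb E\,|D(g_j)|^{-s_j/2}$$
are finite, and they are uniformly bounded for large $p$.

The law of $g_j$ is invariant under conjugation. It therefore acts in the representation with character $\chi$ by the scalar $a_j(\chi)=\mathbb E\,\chi(g_j)/\chi(1)$. Put
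$$R=\sum_{\chi\ne1}\chi(1)^2\prod_j|a_j(\chi)|.$$
If $R<\infty$, the series
$$\varphi_F(g)=\sum_\chi\chi(1)\Big(\prod_ja_j(\chi)\Big)\chi(g^{-1})$$
converges uniformly. By the Peter–Weyl theorem it is the density of $g_1\cdots g_t$, and $\sup|\varphi_F-1|\le R$. It remains to bound $R$.

Let $R_m$ be the contribution of the characters with $m(\chi)=m$. By Lemma 4(b), $R_0$ is finite, and it is zero for odd $p$.

Let $m\ge1$. Since $|\chi(g)|\le\chi(1)$ and $s_j\le1$,
$$|a_j(\chi)|\le\chi(1)^{-s_j}\,\mathbb E\,|\chi(g_j)|^{s_j}.$$
Put $c=|6|^r/4$. Independence, Lemma 4(c) and $\sigma>2$ give
$$R_m\le(cq^{mr})^{2-\sigma}\;\mathbb E\sum_{m(\chi)=m}\prod_j|\chi(g_j)|^{s_j}.$$
By Lemma 4(a), these characters belong to $\operatorname{Irr}\Gamma_{m+\kappa}$. Apply Hölder's inequality with exponents $\sigma/s_j$, then the inequality $\|\cdot\|_{\ell^\sigma}\le\|\cdot\|_{\ell^2}$, and then Lemma 3. Almost surely,
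$$\sum_{m(\chi)=m}\prod_j|\chi(g_j)|^{s_j}\le\prod_j\Big(\sum_{\chi\in\operatorname{Irr}\Gamma_{m+\kappa}}|\chi(g_j)|^2\Big)^{s_j/2}\le\big(C_Gq^{(m+\kappa)r}\big)^{\sigma/2}\prod_j|D(g_j)|^{-s_j/2}.$$
Taking expectations, we obtain
$$R_m\le c^{2-\sigma}\,(C_Gq^{\kappa r})^{\sigma/2}\Big(\prod_jM_j\Big)\,q^{-mr(\sigma/2-2)}.$$
Since $\sigma>4$, the sum over $m$ converges.

For large $p$ we have $\kappa=0$, $c=1/4$ and $R_0=0$, and the $M_j$ are uniformly bounded. Hence $R\le Cq^{-r(\sigma/2-2)}$. ∎

## 6. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* Write $\phi=(w_1*\dots*w_t)_G:G^k\to G$, where $k$ is now the total number of letters.

The assertions can be checked over an algebraically closed field. The simply connected cover $\tilde G\to G$ is étale and surjective, and it commutes with word maps. Since (FRS) is local for the étale topology, we may assume that $G$ is simply connected. Then $G$ is a product of almost simple Chevalley groups, and $\phi$ is defined over $\mathbb Z$. By base change, it suffices to work over $\overline{\mathbb Q}$.

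Apply Theorem B to each factor. The push-forward of Haar measure on $G(\mathcal O)^k$ has a continuous density for every $p$-adic field, and this density tends uniformly to 1 as $p\to\infty$.

Let $x\in G^k(E)$ for a number field $E$, and let $E'/E$ be finite. Choose a finite place of $E'$ at which $x$ is integral, and let $F$ be the completion. Haar measure on the compact open set $G(\mathcal O)^k$ satisfies the hypothesis of (F3). So $\phi$ is (FRS) near every closed point, and hence everywhere.

For irreducibility, let $y\in G(\overline{\mathbb Q})$. By flatness, every component of $Z=\phi^{-1}(y)$ has dimension $\delta=(k-1)\dim G$. Let $b$ be the number of components. Choose a number field over which $y$ and all the components are defined, and reduce modulo its primes. As $p\to\infty$, the Lang–Weil estimate gives
$$|Z(\mathbb F_q)|=(b+o(1))\,q^\delta.$$
Integrating the density over the coset $yK_1$ gives
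$$|Z(\mathbb F_q)|=(1+o(1))\,|G(\mathbb F_q)|^{k-1}=(1+o(1))\,q^\delta.$$
Hence $b=1$. The set of points of $G$ with geometrically irreducible fibre is constructible and contains every closed point, so it is all of $G$. ∎

*Proof of Corollary D.* We use two theorems of Mustață on the jet schemes $J_m$.

- If $Z$ is a local complete intersection variety with rational singularities, then $\dim J_m(Z)=(m+1)\dim Z$ [Mu1].
- If $Y$ is a proper non-empty closed subscheme of a smooth variety $X$, then $\operatorname{lct}(X,Y)=\dim X-\sup_m\dim J_m(Y)/(m+1)$ [Mu2].

Let $Y=w_G^{-1}(g)$, which we may assume non-empty, and let $t=4d(w)+1$. Then $Y^t$ is a closed subscheme of the fibre $Z$ of $w_G^{*t}$ over $g^t$. By Theorem A, the first result applies to each component of $Z$. Therefore
$$t\dim J_m(Y)\le\dim J_m(Z)=(m+1)(tk-1)\dim G.$$
The second result now gives $\operatorname{lct}(G^k,Y)\ge\dim G/t$. ∎

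## References

[AA] A. Aizenbud, N. Avni, *Representation growth and rational singularities of the moduli space of local systems*, Invent. Math. 204 (2016).

[AGL] N. Avni, I. Glazer, M. Larsen, *Fourier and small ball estimates for word maps on unitary groups*, arXiv:2402.11108.

[BKMS] M. Bardestani, C. Karimianpour, K. Mallahi-Karai, H. Salmasian, *Faithful representations of Chevalley groups over quotient rings of non-Archimedean local fields*, Groups Geom. Dyn. 11 (2017).

[BG] E. Breuillard, I. Glazer, *Word maps and random words*, arXiv:2502.00417.

[Bu] N. Budur, *Rational singularities, quiver moment maps, and representations of surface groups*, Int. Math. Res. Not. (2021).

[CE] *Character estimates in compact Lie groups and $L^q$-mixing of word measures*, arXiv:2612.09211.

[CW] A. Conca, V. Welker, *Lovász–Saks–Schrijver ideals and coordinate sections of determinantal varieties*, arXiv:1801.07916.

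[De] J. Denef, *Report on Igusa's local zeta function*, Séminaire Bourbaki, exposé 741 (1991).

[DK] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001).

[GH1] I. Glazer, Y. Hendel, *On singularity properties of convolutions of algebraic morphisms – the general case*, J. London Math. Soc. 103 (2021).

[GH2] I. Glazer, Y. Hendel, *On singularity properties of word maps and applications to probabilistic Waring type problems*, arXiv:1912.12556. Numbering refers to the arXiv version.

[Kn] A. Knutson, *Frobenius splitting, point-counting, and degeneration*, arXiv:0911.4941.

[LS] V. Landazuri, G. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974).

[LST] M. Larsen, A. Shalev, P. H. Tiep, *Probabilistic Waring problems for finite simple groups*, Ann. of Math. 190 (2019).

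[Mu1] M. Mustață, *Jet schemes of locally complete intersection canonical singularities*, Invent. Math. 145 (2001).

[Mu2] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002).

[St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
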